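# A short proof of the minimax rate for smooth binomial mixing densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Kennedy recently determined the minimax rate for pointwise estimation of a Hölder-smooth binomial mixing density. We give a short, self-contained proof of their theorem, covering both bounds, every smoothness level, all three regimes, and unequal numbers of trials. The lower bound uses a single perturbation, found by counting dimensions and translating. The upper bound uses the Taylor polynomial of an ordinary smoothing kernel. No pointwise estimate for orthogonal polynomials is needed.

## 1. The theorem and what is new

### Setting

Let $Q_1,\dots,Q_n$ be i.i.d. with density $p$ on $[0,1]$. We observe independent variables $X_i$ with $X_i\mid Q_i\sim\operatorname{Bin}(t_i,Q_i)$, where the integers $t_i\ge1$ are known.

Fix $s=r+\alpha$, with $r\ge0$ an integer and $0<\alpha\le1$, and put
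$$
\|f\|_{C^s}=\sum_{j=0}^r\|f^{(j)}\|_\infty+\sup_{q\ne q'}\frac{|f^{(r)}(q)-f^{(r)}(q')|}{|q-q'|^\alpha}.
$$
Fix also $L,p_{\max}>1$, $\delta\in(0,1/2)$ and $u\in[\delta,1-\delta]$. Let $\mathcal H$ be the set of densities on $[0,1]$ with $\|p\|_{C^s}\le L$ and $\|p\|_\infty\le p_{\max}$. The minimax risk is
$$
\mathcal R=\inf_{\hat p}\sup_{p\in\mathcal H}\mathbb E_p|\hat p-p(u)|.
$$
Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $s,\delta,L,p_{\max}$.

**Theorem 1 (equal trials).** *Suppose $t_1=\dots=t_n=t$. For all $n,t\ge1$,*
$$
\mathcal R\asymp
\begin{cases}
t^{-s}, & \text{(a)}\quad t\le\log n,\\[3pt]
\big[t\{1+\log(n/t^{s+1/2})\}\big]^{-s/2}, & \text{(b)}\quad \log n<t<n^{2/(2s+1)},\\[3pt]
n^{-s/(2s+1)}, & \text{(c)}\quad t\ge n^{2/(2s+1)}.
\end{cases}
$$

Cases (a) and (c) can overlap for finitely many pairs $(n,t)$, and then both formulas hold.

We deduce Theorem 1 from a statement about arbitrary trial counts. For $k\ge0$ let
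$$
\lambda_{t,k}=\prod_{j=1}^k\frac{t+1-j}{t+1+j},\qquad I_k=\sum_{i=1}^n\lambda_{t_i,k}.
$$
The sequence $I_k$ is nonincreasing, starts at $I_0=n$, and vanishes exactly when $k>T:=\max_i t_i$.

**Theorem 2 (arbitrary trials).** *Let $M$ be the least integer $k\ge1$ with $I_k\le k^{2s+1}$. For all $n$ and all $t_1,\dots,t_n$,*
$$
\mathcal R\asymp M^{-s}.
$$

### Previous work

These rates are due to Lee and Kennedy [LK]. Theorem 1 is their Theorem 1 together with the matching upper bound in their Corollary 3. Theorem 2 restates their Corollary 4, without its side condition on $T$. Their proof is the only one we know of.

Earlier, Ye and Bickel [YB] and Lee, Baćak and Kennedy [LBK] proved upper bounds for histogram and kernel estimators. Optimal rates for a different problem, estimating the mixing distribution in Wasserstein distance, are in [TKV, VKVK].

### What is new

Our contribution is a simpler proof. We keep the statistical framework of [LK]: perturb the uniform density, estimate polynomials without bias, and measure information by the decreasing eigenvalues $I_k$ of a Bernstein–Durrmeyer operator.

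Most of the work in [LK] goes into building the perturbations and the estimator from Legendre polynomials. We replace that work by two elementary constructions, Lemmas 2 and 3.

| Task | In [LK] | Here |
|---|---|---|
| Make the perturbation large at $u$ | Legendre asymptotics [Sz, Thm. 8.21.8] and block estimates | The trace of a projection is its rank |
| Bound its Hölder norm | An endpoint taper and weighted derivative estimates [Sz, Thm. 7.32.4] | It is a sum of disjoint bumps |
| Cover all trial counts | Separate perturbations for small $t$, intermediate $t$ and unequal trials | One perturbation |
| Bound the bias | Positivity of Cesàro kernels [Sz, §9.7], repeated summation by parts and Jackson's theorem | Taylor's formula |

Both bounds are proved at the same degree $M$, so they match without further argument.

Some ingredients have earlier sources. The eigenvalues in Lemma 1 are due to Derriennic [Der], and we compute them from leading coefficients as in [DKS]. Choosing a row of a projection by its trace and then shifting is a device from signal filtering [HJNO], with a continuous analogue in [BE]. Here we use it to build a hard pair of densities. Lemma 3 starts from a standard flat-top kernel [Dev, PR].

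None of these results is assumed. Sections 2–5 contain the complete proof of both theorems. The appendix only converts Theorem 2 into the other two forms in which [LK] state the rate.

**Notation.** The inner product and norm of $L^2[0,1]$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$. We write $\mathcal P_m$ for the $m$-dimensional space of real polynomials of degree **less than** $m$.

## 2. Binomial sampling

Let $b_{t,x}(q)=\binom tx q^x(1-q)^{t-x}$, which has integral $1/(t+1)$. For $f\in L^2[0,1]$ define
$$
A_tf(x)=(t+1)\langle b_{t,x},f\rangle,\qquad D_tf=\sum_{x=0}^tA_tf(x)\,b_{t,x},\qquad D=\sum_{i=1}^nD_{t_i}.
$$
Then
$$
\langle D_tf,g\rangle=\frac1{t+1}\sum_{x=0}^tA_tf(x)\,A_tg(x),
$$
so $D$ is self-adjoint. An observation $X$ with $t$ trials takes the value $x$ with probability $A_tp(x)/(t+1)$, and $A_tp\le\|p\|_\infty$. Hence
$$
\mathbb E_p[A_tf(X)]=\langle D_tf,p\rangle,\qquad
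\mathbb E_p[A_tf(X)^2]\le\|p\|_\infty\langle D_tf,f\rangle. \tag{1}
$$

**Lemma 1.** *For every $m\ge1$, the operator $D$ maps $\mathcal P_m$ into itself, and*
$$
\langle Df,f\rangle\ge I_{m-1}\|f\|^2\quad\text{if } f\in\mathcal P_m,\qquad
\langle Df,f\rangle\le I_m\|f\|^2\quad\text{if } f\perp\mathcal P_m.
$$

*Proof.* By the beta integral, $A_t$ sends the monomial $q^k$ to
$$
\frac{(x+1)\cdots(x+k)}{(t+2)\cdots(t+k+1)}.
$$
Expand the numerator in the falling factorials $(x)_j=x(x-1)\cdots(x-j+1)$ with $j\le k$. The binomial factorial moments are $\sum_x(x)_j\,b_{t,x}(q)=(t)_j\,q^j$, so $D_tq^k=\lambda_{t,k}q^k+{}$terms of lower degree. Thus $Dq^k-I_kq^k\in\mathcal P_k$ for every $k\ge0$, and $D$ preserves each $\mathcal P_m$.

Let $\phi_0,\phi_1,\dots$ be the orthonormal sequence obtained from $1,q,q^2,\dots$ by Gram–Schmidt. The polynomial $D\phi_k-I_k\phi_k$ lies in $\mathcal P_k$. It is also orthogonal to $\mathcal P_k$, since $D$ is self-adjoint and preserves $\mathcal P_k$. So $D\phi_k=I_k\phi_k$.

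Expanding the polynomial $Df$ in the $\phi_k$ now gives $\langle Df,f\rangle=\sum_kI_k\langle f,\phi_k\rangle^2$. Both inequalities follow because $I_k$ is nonincreasing. ∎

## 3. The lower bound

Take $2m$ disjoint bumps and impose $m$ vanishing moments on a linear combination of them. Half of the degrees of freedom remain, so some bump can carry a large coefficient. Translation preserves vanishing moments, so we may move that bump to $u$.

**Lemma 2.** *For every $m\ge1$ there is a smooth function $g$ on $[0,1]$ with*
$$
g\perp\mathcal P_m,\qquad g(u)\ge\frac12,\qquad \|g\|^2\le\frac1{2m},\qquad \|g\|_{C^s}\lesssim m^s.
$$

*Proof.* The subspace
$$
V=\Big\{a\in\mathbb R^{2m}:\ \sum_{j=1}^{2m}a_jf(j)=0\ \text{ for all } f\in\mathcal P_m\Big\}
$$
has dimension at least $m$. The orthogonal projection onto $V$ is therefore a $2m\times2m$ matrix of trace at least $m$. One of its diagonal entries, say the $j_0$-th, is at least $1/2$. Let $a$ be the $j_0$-th column. Then
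$$
a\in V,\qquad a_{j_0}\ge\tfrac12,\qquad \sum_j a_j^2\le1.
$$

Fix a smooth $\psi:\mathbb R\to[0,1]$ with $\psi(0)=1$ that vanishes outside $(-\frac12,\frac12)$. Put $w=\delta/(2m)$ and
$$
g(q)=\sum_{j=1}^{2m}a_j\,\psi\Big(\frac{q-u}{w}-(j-j_0)\Big).
$$
The summands live on disjoint intervals of length $w$, all contained in $[u-\delta,u+\delta]\subset[0,1]$. So $g(u)=a_{j_0}\ge1/2$ and $\|g\|^2\le w\le1/(2m)$.

For $f\in\mathcal P_m$,
$$
\langle g,f\rangle=w\int\psi(y)\sum_{j=1}^{2m}a_j\,f\big(u+w(y+j-j_0)\big)\,dy=0,
$$
because $a\in V$ and, for each $y$, the expression $f(u+w(y+j-j_0))$ is a polynomial in $j$ of degree less than $m$.

Finally, disjointness and $|a_j|\le1$ give $\|g^{(k)}\|_\infty\le w^{-k}\|\psi^{(k)}\|_\infty\lesssim m^k$ for $k\le r+1$. Therefore
$$
|g^{(r)}(q)-g^{(r)}(q')|\lesssim m^r\min\{1,m|q-q'|\}\le m^s|q-q'|^\alpha,
$$
and $\|g\|_{C^s}\lesssim m^s$. ∎

**Proof that $\mathcal R\gtrsim M^{-s}$.** We use Le Cam's two-point argument. Take $g$ from Lemma 2 with $m=M$, and let $h=\varepsilon M^{-s}g$. Choose the constant $\varepsilon\in(0,1]$ small enough that
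$$
\|h\|_{C^s}\le\min\{1,\ L-1,\ p_{\max}-1\}.
$$
Since $\int h=0$, both $p_0=1$ and $p_1=1+h$ belong to $\mathcal H$. Write $\mathbb E_0$ and $\mathbb E_1$ for the corresponding expectations.

The likelihood ratio of the sample is $\Lambda=\prod_i\big(1+A_{t_i}h(X_i)\big)$. Under $p_0$ the factors are independent and have mean one. By (1), Lemma 1 and $I_M\le M^{2s+1}$,
$$
\mathbb E_0\Lambda^2\le\prod_i\big(1+\langle D_{t_i}h,h\rangle\big)\le e^{\langle Dh,h\rangle}\le e^{I_M\|h\|^2}\le e^{1/2}<2.
$$
Hence $\mathbb E_0|\Lambda-1|\le1$, and so $\mathbb E_0\min(1,\Lambda)=1-\frac12\mathbb E_0|\Lambda-1|\ge\frac12$. By the triangle inequality, every estimator $\hat p$ satisfies
$$
\mathbb E_0|\hat p-p_0(u)|+\mathbb E_1|\hat p-p_1(u)|\ \ge\ h(u)\,\mathbb E_0\min(1,\Lambda)\ \ge\ \frac\varepsilon4M^{-s}.
$$
Thus $\mathcal R\ge\varepsilon M^{-s}/8$. ∎

## 4. The upper bound

A suitable smoothing kernel of bandwidth $1/m$ is exponentially close on $[0,1]$ to a polynomial of degree less than $m$. That polynomial inherits the usual bias bound.

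**Lemma 3.** *For every $m\ge1$ there is $K\in\mathcal P_m$ with*
$$
\|K\|^2\lesssim m,\qquad \sup_{p\in\mathcal H}|\langle K,p\rangle-p(u)|\lesssim m^{-s}.
$$

*Proof.* Fix a smooth even $\eta:\mathbb R\to[0,1]$ that equals $1$ near $0$ and vanishes outside $[-\frac13,\frac13]$. Let
$$
\kappa(y)=\frac1{2\pi}\int\eta(\xi)\cos(\xi y)\,d\xi .
$$
This is a Schwartz function with Fourier transform $\eta$, so $\int\kappa=1$ and $\int y^j\kappa(y)\,dy=0$ for $j\ge1$. Differentiating under the integral gives $|\kappa^{(m)}|\le3^{-m}$.

Let $G(q)=m\,\kappa(m(q-u))$, and let $K$ be the Taylor polynomial of $G$ at $u$ of order $m-1$. Since $m!\ge(m/e)^m$,
$$
\sup_{[0,1]}|G-K|\le\frac{m\,(m/3)^m}{m!}\le m\,(e/3)^m\lesssim m^{-s}.
$$
It therefore suffices to prove both bounds for $G$. The first is immediate, as $\|G\|^2\le m\int\kappa^2$.

For the second, extend $p$ by zero to $\mathbb R$ and let $\tau(v)=\sum_{j=0}^rp^{(j)}(u)v^j/j!$. Then $|p(u+v)-\tau(v)|\lesssim|v|^s$ for all real $v$. For $|v|\le\delta$ this is Taylor's theorem, and for $|v|>\delta$ each of the two terms is $\lesssim|v|^s$. Using the moments of $\kappa$,
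$$
|\langle G,p\rangle-p(u)|=\Big|\int\kappa(y)\big[p(u+y/m)-\tau(y/m)\big]dy\Big|\lesssim m^{-s}\int|y|^s|\kappa(y)|\,dy\lesssim m^{-s}.
$$
This proves the lemma. ∎

**Proof that $\mathcal R\lesssim M^{-s}$.** We have $I_{M-1}\ge(M/2)^{2s+1}$. For $M\ge2$ this follows from the minimality of $M$, and for $M=1$ from $I_0=n\ge1$.

Take $K$ from Lemma 3 with $m=M$. By Lemma 1, $D$ is invertible on $\mathcal P_M$, and the solution $f\in\mathcal P_M$ of $Df=K$ satisfies $\|f\|\le\|K\|/I_{M-1}$. Define
$$
\hat p=\sum_{i=1}^nA_{t_i}f(X_i).
$$
Let $p\in\mathcal H$. By (1), $\mathbb E_p\hat p=\langle Df,p\rangle=\langle K,p\rangle$, so the bias is $\lesssim M^{-s}$. By independence and (1),
$$
\operatorname{Var}_p\hat p\le p_{\max}\langle Df,f\rangle\le p_{\max}\frac{\|K\|^2}{I_{M-1}}\lesssim M^{-2s}.
$$
Hence $\mathbb E_p|\hat p-p(u)|\lesssim M^{-s}$. This completes the proof of Theorem 2. ∎

## 5. The three regimes

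**Proof of Theorem 1.** Now $I_k=n\lambda_{t,k}$. The ratio $(1-x)/(1+x)$ is at most $e^{-2x}$ on $[0,1]$ and at least $e^{-4x}$ on $[0,\frac12]$. For $1\le k\le t$, the sum $\sum_{j\le k}j/(t+1)$ lies between $k^2/(2t)$ and $k^2/t$. Since also $I_k=0$ for $k>t$, we get
$$
I_k\le ne^{-k^2/t}\quad(k\ge1),\qquad I_k\ge ne^{-4k^2/t}\quad(1\le k\le t/2). \tag{2}
$$

Put $\gamma=2s+1$ and $\ell=1+\log(n/t^{\gamma/2})$. In cases (a), (b) and (c) respectively, set
$$
\mu=t,\qquad \mu=\sqrt{t\ell},\qquad \mu=n^{1/\gamma}.
$$
By Theorem 2, it suffices to show $M\asymp\mu$. In case (b) we have $1<\ell\le1+\log n\le2t$, and in case (c) we have $\mu^2\le t$. So $1\le\mu\le2t$ in every case.

*Upper bound on $M$.* Every integer $k>\mu$ satisfies $I_k\le\mu^\gamma$:

- in case (a), $I_k=0$;
- in case (b), $I_k\le ne^{-\ell}\le t^{\gamma/2}\le\mu^\gamma$ by (2);
- in case (c), $I_k\le n=\mu^\gamma$.

Hence $M\le\mu+1\le2\mu$.

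*Lower bound on $M$.* There is a constant $C$ with $\mu^\gamma e^{\mu^2/(2t)}\le Cn$. Indeed, the left side is

- $t^\gamma e^{t/2}\lesssim e^t\le n$ in case (a);
- $t^{\gamma/2}\ell^{\gamma/2}e^{\ell/2}\lesssim t^{\gamma/2}e^{\ell}=en$ in case (b);
- at most $\sqrt e\,n$ in case (c).

Fix $c\in(0,\frac14]$ with $Cc^\gamma<1$. If $1\le k\le c\mu$, then $k\le t/2$, and (2) gives
$$
I_k\ge ne^{-\mu^2/(2t)}\ge\mu^\gamma/C>k^\gamma.
$$
Hence $M>c\mu$. ∎

## Appendix. The other forms of the rate

Corollaries 2 and 4 of [LK] express the rate as a minimum of bias plus standard deviation. We derive both forms here. Nothing above depends on this appendix.

Fix $\rho\in(0,1)$ and an integer $m_0\ge1$, and let constants depend on them too.

**Corollary.** *If $T\ge m_0/\rho$, then*
$$
\mathcal R\asymp\min_{m_0\le k\le\rho T}\big\{k^{-s}+\sqrt{v_k}\big\}
$$
*both for $v_k=k/I_k$ and for $v_k=\sum_{j=0}^k\phi_j(u)^2/I_j$.*

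The first choice is Corollary 4 of [LK]. The second, with equal trials, is their Corollary 2.

*Proof.* Let
$$
\Phi_k=\sum_{j<k}\phi_j(u)^2=\max_{0\ne f\in\mathcal P_k}\frac{f(u)^2}{\|f\|^2}.
$$
We first show $\Phi_k\asymp k$. The polynomial of Lemma 3 with $m=k$ has $K(u)=k\kappa(0)$, where $\kappa(0)>0$, so $\Phi_k\gtrsim k$.

The reverse inequality is a case of [BE] and follows by translation again. The sum of squares of an orthonormal basis of $\mathcal P_k$ in $L^2[0,\delta]$ has integral $k$, so it is at most $k/\delta$ at some $z\in[0,\delta]$. By Cauchy–Schwarz, $f(z)^2\le(k/\delta)\int_0^\delta f^2$ for all $f\in\mathcal P_k$. Applying this to $f(\cdot+u-z)$ gives $\Phi_k\le k/\delta$.

For a large enough constant $B\ge1$ and all $1\le k\le T$, both choices of $v_k$ now satisfy
$$
v_k\lesssim k/I_k,\qquad\text{and}\qquad v_k\ge M/I_M\ge M^{-2s}\ \text{ if } k\ge BM. \tag{3}
$$
For the first choice this is monotonicity of $I_k$. For the second, use $v_k\le\Phi_{k+1}/I_k$ and, when $k\ge M$, $v_k\ge(\Phi_{k+1}-\Phi_M)/I_M$.

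Every term in the minimum is therefore $\gtrsim M^{-s}$: use $k^{-s}$ if $k<BM$, and (3) otherwise.

Conversely, take $k=\max\{m_0,\lfloor\rho(M-1)\rfloor\}$, which is admissible because $M\le T+1$.

- If $k>m_0$, then $k\asymp M$ and $k<M$, so $v_k\lesssim k/I_k<k^{-2s}$.
- If $k=m_0$, then $M\lesssim1$ and $I_k\ge\lambda_{T,m_0}\ge\lambda_{m_0,m_0}>0$, so $v_k\lesssim1$.

In both cases $k^{-s}+\sqrt{v_k}\lesssim M^{-s}$. Theorem 2 completes the proof. ∎
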